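\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mcb}{\mathscr{B}}
\newcommand{\mci}{\mathscr{I}}
\newcommand{\mcj}{\mathscr{J}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pre}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Uniqueness of algebra norm without ideal classification]{Uniqueness of algebra norm on quotients of $\mathscr{B}(X)$ without classifying the closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

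\begin{document}

\begin{abstract}
Arnott and Laustsen proved that all quotients of $\mcb(X)$ by closed ideals have a unique algebra norm when $X$ is one of the following spaces:
\begin{itemize}
\item $\bigl(\bigoplus_{n}\ell_2^n\bigr)_{E}$ or $\bigl(\bigoplus_{n}\ell_2^n\bigr)_{E}\oplus E(\Gamma)$, where $E=c_0$ or $E=\ell_1$ and $\Gamma$ is uncountable;
\item $C_0(K_\A)$, where $K_\A$ is a Mr\'owka space for which $C_0(K_\A)$ has few operators.
\end{itemize}
We give a short, self-contained proof. Instead of listing the closed ideals and treating the quotients one at a time, we approximate a given operator $T$, to within an absolute constant, by operators that factor through spaces whose identity operators factor contractively through~$T$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\noindent A submultiplicative norm on a real or complex algebra is called an \emph{algebra norm}. If any two such norms are equivalent, whether or not they are complete, the algebra has a \emph{unique algebra norm}. We are concerned with this property for quotients of the algebra $\mcb(X)$ of bounded operators on a Banach space~$X$. The relevant background is as follows.
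\begin{enumerate}[(i)]
\item Work of Eidelheit~\cite{E} and B.~E.~Johnson~\cite{J} shows that $\mcb(X)$ itself has a unique algebra norm when $X\cong X\oplus X$.
\item Meyer~\cite{M} obtained the same conclusion for the Calkin algebras of $c_0$ and $\ell_p$, $1\le p<\infty$. Ware~\cite{W} extended it to many other Calkin algebras, and to all quotients of $\mcb(c_0(\Gamma))$ and $\mcb(\ell_p(\Gamma))$ by closed ideals.
\item Arnott and Laustsen~\cite{AL} proved Theorem~\ref{main} below.
\item Acuaviva~\cite{Ac} then showed that every algebra norm on the Calkin algebra of $C_0(K)$ dominates a multiple of the essential norm whenever $K$ is scattered. This generalizes the main step in the proof of part~(iii) of the theorem.
\end{enumerate}

\begin{theorem}[Arnott and Laustsen]\label{main}
Let $E=c_0$ or $E=\ell_1$, and let $X$ be one of the following Banach spaces:
\begin{enumerate}[label={\normalfont(\roman*)}]
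\item $\bigl(\bigoplus_{n\in\N}\ell_2^n\bigr)_E$;
\item $\bigl(\bigoplus_{n\in\N}\ell_2^n\bigr)_E\oplus E(\Gamma)$, where $\Gamma$ is an uncountable set;
\item $C_0(K_\A)$, where $\A$ is an uncountable, almost disjoint family of infinite subsets of\/~$\N$ such that $C_0(K_\A)$ has few operators.
\end{enumerate}
Then $\mcb(X)/\mci$ has a unique algebra norm for every closed ideal $\mci$ of $\mcb(X)$.
\end{theorem}

\noindent Here $K_\A$ is the Mr\'owka space of $\A$, described in Section~\ref{S:mrowka}. Having \emph{few operators} means that each operator on $C_0(K_\A)$ has the form $\lambda I+S$, where $\lambda$ is a scalar and $S$ factors through~$c_0$. Such families were constructed in~\cite{K,KL}.

The proof in~\cite{AL} starts from the classifications of the closed ideals of $\mcb(X)$ in \cite{LLR,LSZ,D,AL0,KK} and considers each kind of quotient separately. It draws norm estimates from the proofs in \cite{LLR,LSZ,D}, and it also uses theorems on complemented copies of~$c_0$ and on Asplund spaces. Our proof needs none of these results. It rests on the following statement, in which no ideal is given in advance.

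Write $Y\pre T$ if $UTV=I_Y$ for some contractions $U$ and $V$. For $T\in\mcb(X)$, let $\mcj(T)$ be the linear span of the operators on $X$ that factor through some Banach space $Y$ with $Y\pre T$. This is an ideal of $\mcb(X)$.

\begin{theorem}\label{approx}
Let $T\in\mcb(X)$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $X$ is as in Theorem~\ref{main}{\normalfont(i)} or {\normalfont(ii)}, normed as an $E$-direct sum, then \[\dist(T,\mcj(T))\le3.\]
\item If $X=C_0(K_\A)$ for an almost disjoint family $\A$, then \[c_0\pre T\qquad\text{or}\qquad\dist(T,\mcj(T))\le20.\]
\end{enumerate}
\end{theorem}

If $T+\mci$ is small in some algebra norm on $\mcb(X)/\mci$, then $\mcj(T)\subseteq\mci$, because a non-zero idempotent cannot be small. Theorem~\ref{approx} then bounds the quotient norm of $T+\mci$. The use of idempotents for this purpose is taken from \cite[Section~2]{AL}, where it is attributed to W.~B.~Johnson and Phillips. We have not tried to recover the sharper factorization constants of~\cite{AL,Ac}, which Theorem~\ref{main} does not require.

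Section~\ref{S:prelim} reduces Theorem~\ref{main} to Theorem~\ref{approx} and an automatic continuity statement. Section~\ref{S:diag} contains a form of Rosenthal's lemma. The direct sums are treated together in Section~\ref{S:sums}, and the Mr\'owka spaces in Section~\ref{S:mrowka}. Beyond textbook results everything is proved, including the known lemmas, whose sources are given where they appear.

\section{Preliminaries, and an outline proof of Theorem~\ref{main}}\label{S:prelim}

\noindent The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. Operators are bounded and linear, and a contraction is an operator of norm at most~$1$. Note that $Y\pre UTV$ implies $Y\pre T$ when $U$ and $V$ are contractions. If $\|T\|>1$, then $\K\pre T$, so $\mcj(T)$ contains all finite-rank operators. Hence
\begin{equation}\label{eq:finrank}
\dist(T,\mcj(T))\le\max\{1,\|T-R\|\}\qquad(T,R\in\mcb(X),\ R\text{ of finite rank}).
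\end{equation}

The first lemma is the classical gliding hump argument of automatic continuity theory; compare \cite{BC,J}.

\begin{lemma}\label{L:cont}
Let $p$ be a submultiplicative seminorm on $\mcb(X)$. Suppose that there are operators $\iota_n\colon Y\to X$ and $\pi_n\colon X\to Y$ with $\pi_m\iota_n=\delta_{m,n}I_Y$ for $m,n\in\N$. Then there is a constant $C$ such that
\[ p(AB)\le C\|A\|\,\|B\|\qquad(A\in\mcb(Y,X),\ B\in\mcb(X,Y)). \]
\end{lemma}

\begin{proof}
If not, we can choose $A_n$ and $B_n$ with $\|A_n\pi_n\|\le2^{-n}$, $\|\iota_nB_n\|\le2^{-n}$ and $p(A_nB_n)>n\,p(\iota_n\pi_n)$. Set $A=\sum_nA_n\pi_n$ and $B=\sum_n\iota_nB_n$. Then $A(\iota_n\pi_n)B=A_nB_n$, so $n\,p(\iota_n\pi_n)<p(A)p(B)p(\iota_n\pi_n)$. This is false for $n\ge p(A)p(B)$.
\end{proof}

\begin{lemma}\label{L:small}
Let $p$ be a submultiplicative seminorm on $\mcb(X)$ with $p\le M\|\cdot\|$, where $M>0$. If $p(T)<1/M$, then $p$ vanishes on $\mcj(T)$.
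\end{lemma}

\begin{proof}
Suppose that $UTV=I_Y$ for contractions $U$ and $V$. The operator $P=VUT$ is idempotent, so $p(P)\le p(P)^2$. Since $p(P)\le Mp(T)<1$, it follows that $p(P)=0$. For $A\in\mcb(Y,X)$ and $B\in\mcb(X,Y)$ we have $AB=(AUT)P(VB)$, and therefore $p(AB)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{approx} and Lemma~\ref{L:contMrowka}]
In case~(ii) we may norm $X$ as an $E$-direct sum, since the conclusion is an isomorphic invariant. Take an algebra norm on $\mcb(X)/\mci$, and let $p(T)$ be its value at $T+\mci$. Then $p$ is a submultiplicative seminorm with kernel~$\mci$.

\emph{Upper bound.} We claim that $p\le M\|\cdot\|$ for some $M>0$. In case~(iii) this is Lemma~\ref{L:contMrowka}. In the other cases, with $\Gamma=\emptyset$ in~(i), partition $\N$ into infinite sets $N_1,N_2,\ldots$ and $\Gamma$ into sets $\Gamma_1,\Gamma_2,\ldots$ of cardinality~$|\Gamma|$. The $k^{\text{th}}$ element of $N_n$ is at least~$k$, so the coordinates in $N_n$ and $\Gamma_n$ support a complemented copy of~$X$. Thus Lemma~\ref{L:cont} applies with $Y=X$, and the claim follows on taking $B=I_X$. As $p$ is constant on cosets of~$\mci$, we obtain $p(T)\le M\|T+\mci\|$ for all~$T$.

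\emph{Lower bound.} In case~(iii) we may suppose that some operator factoring through $c_0$ lies outside~$\mci$, since otherwise $\dim\mcb(X)/\mci\le1$. Let $p(T)<1/M$. Then $\mcj(T)\subseteq\mci$ by Lemma~\ref{L:small}; in case~(iii), this excludes $c_0\pre T$. Theorem~\ref{approx} now gives $\|T+\mci\|\le20$. By homogeneity, $\|T+\mci\|\le20Mp(T)$ for all $T\in\mcb(X)$.

Hence the chosen algebra norm is equivalent to the quotient norm.
\end{proof}

\section{A factorization result for operators with large diagonal}\label{S:diag}

\noindent From now on $E$ stands for $c_0$ or $\ell_1$, and $(e_i)_{i\in\Theta}$ is the unit vector basis of $E(\Theta)$. The next lemma is essentially due to Rosenthal~\cite{R}. We derive it from a finite paving of the matrix, as in \cite[Theorem~18]{KM}, and we obtain the paving by the double greedy colouring of \cite[Theorem~1]{KOS}.

\begin{lemma}\label{L:diag}
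Let $\Theta$ be an infinite set, and let $S\in\mcb(E(\Theta))$ satisfy $|(Se_i)(i)|\ge2$ for every $i\in\Theta$. Then $E(\Theta)\pre S$.
\end{lemma}

\begin{proof}
Set $a_{i,k}=|(Se_k)(i)|$ if $E=c_0$ and $a_{i,k}=|(Se_i)(k)|$ if $E=\ell_1$, so that $\|S\|=\sup_i\sum_ka_{i,k}$. Fix an integer $r\ge2\|S\|$. We seek a colouring $\chi\colon\Theta\to\{1,\ldots,r\}^2$ such that
\begin{equation}\label{eq:pave}
\sum\bigl\{a_{i,k}:k\ne i,\ \chi(k)=\chi(i)\bigr\}\le1\qquad(i\in\Theta).
\end{equation}
By compactness of the space of colourings, it is enough to achieve this with $i$ and $k$ restricted to an arbitrary finite subset of~$\Theta$. List that subset in some order. Give each $i$ in turn a label in $\{1,\ldots,r\}$ such that the sum of $a_{i,k}$ over the earlier $k$ with the same label is at most $\|S\|/r\le\frac12$; the pigeonhole principle allows this. Repeat in the reverse order to obtain a second label. The pair of labels is the required colour.

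One of the finitely many colour classes, say $\Theta_0$, has cardinality $|\Theta|$. Write the compression of $S$ to $E(\Theta_0)$ as $D+N$, where $D$ is its diagonal part. Then $\|D^{-1}\|\le\frac12$, and $\|N\|\le1$ by~\eqref{eq:pave}. By the Neumann series, $D+N$ has a contractive inverse. Thus $E(\Theta_0)\pre S$, and $E(\Theta_0)$ is isometric to $E(\Theta)$.
\end{proof}

\section{The proof of Theorem~\ref{main}(i)--(ii)}\label{S:sums}

\noindent For these spaces it remains to prove Theorem~\ref{approx}(i).

\begin{notation}
Let $\Delta$ be the disjoint union of $\N$ and $\Gamma$, where $\Gamma$ may be empty. Set $H_j=\ell_2^j$ for $j\in\N$ and $H_j=\K$ for $j\in\Gamma$, and let
\[ X=\Bigl(\bigoplus_{j\in\Delta}H_j\Bigr)_E,\qquad X_1=\Bigl(\bigoplus_{n\in\N}\ell_2^n\Bigr)_E,\qquad Z=\Bigl(\bigoplus_{j\in\Delta}H_j\Bigr)_{c_0}. \]
For both $X$ and $Z$, we write $J_j$ and $Q_j$ for the embedding of, and the projection onto, the summand~$H_j$. The projection onto the coordinates in a set $\Lambda\subseteq\Delta$ is~$P_\Lambda$. We fix $T\in\mcb(X)$ and define
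\[ T_\Lambda=\begin{cases}TP_\Lambda&\text{if }E=c_0,\\ P_\Lambda T&\text{if }E=\ell_1.\end{cases} \]
\end{notation}

We first discard the coordinates on which $T$ is small. This step is in the spirit of Daws' treatment of $c_0(\Gamma)$ and $\ell_p(\Gamma)$ in~\cite{D}.

\begin{lemma}\label{L:cut}
There is a set $\Lambda\subseteq\Delta$ such that $\|T-T_\Lambda\|\le2$ and either $\Lambda$ is finite or $E(\Lambda)\pre T$.
\end{lemma}

\begin{proof}
Take a maximal family $(F_i)_{i\in\Theta}$ of disjoint finite subsets of $\Delta$ with $\|T_{F_i}\|>2$, and let $\Lambda$ be its union. The operator $T-T_\Lambda$ is the strong limit of the operators $T_F$ for finite $F\subseteq\Delta\setminus\Lambda$, so its norm is at most~$2$ by maximality.

Suppose that $\Lambda$ is infinite, so that $|\Theta|=|\Lambda|$. By Lemma~\ref{L:diag}, it suffices to find unit vectors $x_i\in X$ and $f_i\in X^*$ with $|f_i(Tx_i)|>2$ such that
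\[ Ve_i=x_i\qquad\text{and}\qquad Ux=(f_i(x))_{i\in\Theta} \]
define contractions $V\colon E(\Theta)\to X$ and $U\colon X\to E(\Theta)$.

If $E=\ell_1$, we can choose $f_i$ supported on $F_i$, and then $U$ and $V$ are contractions. If $E=c_0$, we can choose $x_i$ supported on $F_i$ and $f_i$ supported on a single coordinate $j(i)$. Then $V$ is a contraction. For each $j$, the operator $Q_jTV\colon c_0(\Theta)\to H_j$ has finite rank, so $\|Q_jTx_i\|>2$ for only finitely many~$i$. Hence the map $i\mapsto j(i)$ is finite-to-one, and $U$ is a contraction into $c_0(\Theta)$.
\end{proof}

The next two lemmas give a version of the dichotomy behind the classifications in \cite{LLR,LSZ}. In the first, we remove all interaction between the blocks by passing to subspaces of bounded codimension. No perturbation of $T$ is needed, and the proof is the same for $c_0$ and~$\ell_1$.

\begin{lemma}\label{L:glue}
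Suppose that for every $N\in\N$ there is a finite set $F\subseteq\Delta$ with $\ell_2^N\pre P_FTP_F$. Then $X_1\pre T$.
\end{lemma}

\begin{proof}
We recursively construct disjoint finite sets $F_n\subseteq\Delta$ and contractions $U_n\colon X\to\ell_2^n$ and $V_n\colon\ell_2^n\to X$ such that
\begin{equation}\label{eq:glue}
U_n=U_nP_{F_n},\qquad V_n=P_{F_n}V_n,\qquad U_nTV_n=I,\qquad U_mTV_n=0\quad(m\ne n).
\end{equation}
At stage $n$, set $G=\bigcup_{m<n}F_m$, $d=\operatorname{rank}P_G$ and $N=n+4d$. By hypothesis, there are a finite set $F$ and contractions $U=UP_F$ and $V=P_FV$ with $UTV=I_{\ell_2^N}$. Each of the four operators
\[ P_GV,\qquad P_GTV,\qquad UP_G,\qquad UTP_G \]
has rank at most~$d$. We can therefore find an isometry $W\colon\ell_2^n\to\ell_2^N$ whose range lies in the kernels of the first two and is orthogonal to the ranges of the last two. Set $U_n=W^*U$, $V_n=VW$ and $F_n=F\setminus G$. Then $U_nTV_n=I$, and $P_GV_n$, $P_GTV_n$, $U_nP_G$ and $U_nTP_G$ all vanish. This gives~\eqref{eq:glue} for all indices up to~$n$.

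As the sets $F_n$ are disjoint, $x\mapsto(U_nx)_n$ and $(y_n)_n\mapsto\sum_nV_ny_n$ are contractions $X\to X_1$ and $X_1\to X$. By~\eqref{eq:glue}, they factor $I_{X_1}$ through~$T$.
\end{proof}

\begin{lemma}\label{L:row}
Let $R$ be an operator from $Z$ into a finite-dimensional Hilbert space, and let $n\in\N$. Then at least one of the following holds:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $\ell_2^n\pre RP_F$ for some finite set $F\subseteq\Delta$;
\item $\|R(I-\Pi)\|\le1$ for some diagonal operator $\Pi=\bigoplus_{j\in\Delta}\Pi_j$, where each $\Pi_j$ is an orthogonal projection on $H_j$ of rank at most~$2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (b) fails. We choose finitely supported vectors $z_1,\ldots,z_n$ in the unit ball of $Z$ such that $\|Rz_k\|>1$ and
\begin{equation}\label{eq:perp}
Q_jz_k\perp\operatorname{span}\bigl\{Q_jz_l,\ (RJ_j)^*Rz_l:l<k\bigr\}\qquad(j\in\Delta).
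\end{equation}
To find $z_k$, let $\Pi_j$ be the orthogonal projection onto the span in~\eqref{eq:perp}. Since (b) fails, $\|R(I-\Pi)z\|>1$ for some finitely supported $z$ in the unit ball, and we set $z_k=(I-\Pi)z$.

The vectors $z_k$ are orthogonal in each coordinate, so $Ve_k=z_k$ defines a contraction $V\colon\ell_2^n\to Z$, and $V=P_FV$ for some finite~$F$. Moreover,
\[ \langle Rz_k,Rz_l\rangle=\sum_j\bigl\langle Q_jz_k,(RJ_j)^*Rz_l\bigr\rangle=0\qquad(l<k). \]
Hence $\|RVh\|\ge\|h\|$ for every $h\in\ell_2^n$. Being an operator between Hilbert spaces, $RV$ therefore has a contractive left inverse, and (a) holds.
\end{proof}

\begin{lemma}\label{L:factor}
Suppose that $X_1\not\pre T$, and let $\Lambda\subseteq\Delta$ be infinite. Then $\|T_\Lambda-S\|\le1$ for some operator $S\in\mcb(X)$ that factors through $E(\Lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:glue}, there is $n\in\N$ such that $\ell_2^n\not\pre P_GTP_G$ for every finite $G\subseteq\Delta$. For $i\in\Delta$, define $R_i\colon Z\to H_i$ by
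\[ R_i=\begin{cases}Q_iT&\text{if }E=c_0,\\ (TJ_i)^*&\text{if }E=\ell_1.\end{cases} \]
In the second case, adjoints refer to the isometric duality $\langle z,x\rangle=\sum_j\langle Q_jz,Q_jx\rangle$ between $Z$ and~$X$. Alternative~(a) of Lemma~\ref{L:row} cannot hold for $R_i$, because it would give $\ell_2^n\pre P_GTP_G$ for $G=F\cup\{i\}$, after taking adjoints if $E=\ell_1$. So there are orthogonal projections $\Pi_{i,j}$ on $H_j$ of rank at most $2n$ such that $\Pi^{(i)}=\bigoplus_j\Pi_{i,j}$ satisfies
\begin{equation}\label{eq:rows}
\|R_i(I-\Pi^{(i)})\|\le1\qquad(i\in\Delta).
\end{equation}

For each $j$, use a finite net in the unit sphere of $H_j$ to obtain $B_j\colon H_j\to\ell_\infty^{m_j}$ with $\|h\|\le\|B_jh\|\le2\|h\|$ for $h\in H_j$. By the Hahn--Banach theorem, every rank-one orthogonal projection on $H_j$ is the composition of $B_j$ with a contraction. Consequently
\[ \Pi_{i,j}=A_{i,j}B_j,\qquad\text{where}\quad A_{i,j}\colon\ell_\infty^{m_j}\to H_j\quad\text{and}\quad\|A_{i,j}\|\le2n. \]

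If $E=c_0$, let $Y=\bigl(\bigoplus_{j\in\Lambda}\ell_\infty^{m_j}\bigr)_{c_0}$, which is isometric to $c_0(\Lambda)$. Define $B\colon X\to Y$ and $A\colon Y\to X$ by
\[ Bx=(B_jQ_jx)_{j\in\Lambda},\qquad Ay=\Bigl(Q_iT\sum_{j\in\Lambda}J_jA_{i,j}y_j\Bigr)_{i\in\Delta}. \]
Each coordinate of $Ay$ has norm at most $2n\|T\|\,\|y\|$. Since $H_j$ is finite-dimensional, $(\|Q_iTJ_j\|)_{i}\in c_0(\Delta)$ for each~$j$. Thus $Ay\in X$ for finitely supported $y$, and then for all $y$ by density. We have
\[ Q_i(T_\Lambda-AB)=R_i(I-\Pi^{(i)})P_\Lambda\qquad(i\in\Delta), \]
so $S=AB$ has the required property by~\eqref{eq:rows}.

If $E=\ell_1$, let $Y=\bigl(\bigoplus_{j\in\Lambda}\ell_1^{m_j}\bigr)_{\ell_1}$, which is isometric to $\ell_1(\Lambda)$. The formulas
\[ AJ_ih=(A_{i,j}^*Q_jTJ_ih)_{j\in\Lambda}\quad(i\in\Delta,\ h\in H_i),\qquad By=\sum_{j\in\Lambda}J_jB_j^*y_j \]
define operators $A\colon X\to Y$ and $B\colon Y\to X$ with $\|A\|\le2n\|T\|$ and $\|B\|\le2$. Since $B_j^*A_{i,j}^*=\Pi_{i,j}$, we have
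\[ (T_\Lambda-BA)J_i=P_\Lambda(I-\Pi^{(i)})TJ_i=P_\Lambda\bigl(R_i(I-\Pi^{(i)})\bigr)^*\qquad(i\in\Delta), \]
so $S=BA$ has the required property, again by~\eqref{eq:rows}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}{\normalfont(i)}]
Take $\Lambda$ as in Lemma~\ref{L:cut}. If $\Lambda$ is finite, then $T_\Lambda$ has finite rank, and~\eqref{eq:finrank} applies. Otherwise $E(\Lambda)\pre T$, and there are two cases.

If $X_1\pre T$, then $P_\Lambda=P_{\Lambda\cap\N}+P_{\Lambda\cap\Gamma}\in\mcj(T)$, because the two summands factor through $X_1$ and $E(\Lambda)$, respectively. Hence $T_\Lambda\in\mcj(T)$, and $\|T-T_\Lambda\|\le2$.

If $X_1\not\pre T$, the operator $S$ from Lemma~\ref{L:factor} belongs to $\mcj(T)$, and $\|T-S\|\le3$.
\end{proof}

\begin{remark}
The list of closed ideals now comes out as a consequence. Only the spaces $\K$, $X_1$ and $E(\Lambda)$ were used in the approximation. Given a closed ideal $\mci$ and $T\in\mci$, we have $\mcj(tT)\subseteq\mci$ for every $t>0$. Applying the proof to $tT$ and letting $t\to\infty$, we see that $\mci$ is the closed span of the operators on $X$ that factor through some subcollection of these spaces.
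\end{remark}

\section{The proof of Theorem~\ref{main}(iii)}\label{S:mrowka}

\noindent Let $\A$ be a family of infinite subsets of $\N$, any two of which have finite intersection. The \emph{Mr\'owka space} $K=K_\A$ is the disjoint union of $\N$ and $K'=\{y_A:A\in\A\}$. The points of $\N$ are isolated, and the basic neighbourhoods of $y_A$ are the sets $\{y_A\}\cup(A\setminus F)$ for finite $F\subseteq\N$. Each of these is compact and open, and consists of a convergent sequence and its limit. The set $K'$ is closed and discrete. We write $X=C_0(K)$.

We must prove Theorem~\ref{approx}(ii) and the automatic continuity of seminorms. The first also follows from the factorization theorems in \cite{AL,Ac}, and our argument begins with the finite-rank projections used there. Both papers go on to construct disjointly supported functions. We require only that no three supports meet, which is much easier to arrange.

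\begin{proof}[Proof of Theorem~\ref{approx}{\normalfont(ii)}]
By~\eqref{eq:finrank}, we may suppose that $\|T-R\|>20$ for every finite-rank operator~$R$, and we must show that $c_0\pre T$. Let $D$ be the dense subspace of $X$ spanned by the indicator functions of compact open sets.

For each finite $F\subseteq K$, there is $f\in D$ with
\begin{equation}\label{eq:f}
f|_F=0,\qquad\|f\|\le\tfrac12,\qquad\|Tf\|>5.
\end{equation}
Indeed, choose disjoint compact open neighbourhoods $W_k$ of the points $k\in F$, and define a finite-rank contraction by $Pg=\sum_{k\in F}g(k)1_{W_k}$. Since $\|T-TP\|>20$, some $g\in D$ with $\|g\|\le1$ satisfies $\|T(g-Pg)\|>20$. Take $f=\frac14(g-Pg)$.

Now choose $f_1,f_2,\ldots\in D$ recursively, writing $L_n$ for the compact set $\{k:f_n(k)\ne0\}$, so that $f_n$ satisfies~\eqref{eq:f} for
\[ F=F_n=\bigcup_{m<n}(L_m\cap K')\ \cup\bigcup_{l<m<n}(L_l\cap L_m). \]
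This set is finite, as each of its pieces is compact and discrete. To see that $L_l\cap L_m$ is discrete for $l<m$, note that $f_m$ vanishes on $L_l\cap K'$, so $L_l\cap L_m\subseteq\N$. By construction, no point belongs to three of the sets~$L_n$. Hence $Ve_n=f_n$ defines a contraction $V\colon c_0\to X$.

Pick $k_n\in K$ with $|(Tf_n)(k_n)|>5$. Every compact subset of $K$ is covered by finitely many singletons and basic neighbourhoods, and so is sequentially compact. Passing to a subsequence, we may therefore suppose that $(k_n)$ either converges to a point $k\in K$ or tends to infinity. In the latter case, set $k=\infty$ and $g(\infty)=0$ for $g\in X$. As $(f_n)$ is weakly null, we may also suppose that $|(Tf_n)(k)|\le1$ for all~$n$. Then
\[ Ug=\tfrac12\bigl(g(k_n)-g(k)\bigr)_{n\in\N} \]
defines a contraction $U\colon X\to c_0$, and the diagonal entries of $UTV$ have modulus at least~$2$. Lemma~\ref{L:diag} gives $c_0\pre T$.
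\end{proof}

Our last lemma is due to Koszmider and Laustsen \cite[Corollary~39]{KL}. The description of separable subspaces used in its proof goes back to Johnson and Lindenstrauss~\cite{JL}.

\begin{lemma}\label{L:contMrowka}
Suppose that $\A$ is uncountable and that $X=C_0(K_\A)$ has few operators. Then every submultiplicative seminorm $p$ on $\mcb(X)$ satisfies $p\le M\|\cdot\|$ for some $M>0$.
\end{lemma}

\begin{proof}
Fix $A_0\in\A$ and partition it into infinite sets $N_1,N_2,\ldots$. Identifying $c_0$ with $c_0(N_n)$, let $\iota_n\colon c_0\to X$ be extension by zero, and set $\pi_nf=(f(k)-f(y_{A_0}))_{k\in N_n}$. Then Lemma~\ref{L:cont} applies with $Y=c_0$; let $C$ be the constant it provides.

Let $T=\lambda I+S$, where $S$ factors through $c_0$ and so has separable range. Each function in $X$ is non-zero at only countably many points of~$K'$. Hence there are distinct $A_1,A_2,\ldots\in\A$ such that $S$ maps into the subspace $C_0(O)$ of functions vanishing outside the open set $O=\N\cup\{y_{A_n}:n\in\N\}$. Choose $A\in\A$ with $y_A\notin O$. Evaluating $T1_{A\cup\{y_A\}}$ at $y_A$ gives $|\lambda|\le\|T\|$, and so $\|S\|\le2\|T\|$.

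The space $O$ is the topological disjoint union of the convergent sequences $\{y_{A_n}\}\cup\bigl(A_n\setminus\bigcup_{1\le m<n}A_m\bigr)$ and a set of isolated points. Thus $C_0(O)$ is a countable $c_0$-sum of copies of $c$ and~$\K$. The isomorphism $c\to c_0$ given by $x\mapsto(\lim x,\,x_1-\lim x,\,x_2-\lim x,\ldots)$ and its inverse have norm at most~$2$. Consequently there is an isomorphism $\Phi\colon C_0(O)\to c_0$ with $\|\Phi\|\,\|\Phi^{-1}\|\le4$. Factoring $S$ as $\Phi^{-1}(\Phi S)$, we conclude that
\[ p(T)\le|\lambda|\,p(I)+4C\|S\|\le(p(I)+8C)\|T\|.\qedhere \]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
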